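\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem*{ex}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Traveling waves for a discrete diffusive SIR model]{Traveling waves for a discrete diffusive SIR epidemic model: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper deals with traveling wave solutions (TWS) of a lattice SIR model with recruitment and a general incidence rate. By a theorem of Zhang, Wang and Liu, when $\Re_0>1$ a TWS from the disease-free to the endemic equilibrium exists exactly for the speeds $c\ge c^*$. We give a short, self-contained proof. Boundedness comes from adding the two equations. A modified Lyapunov functional, which is bounded below however small the infected density may be, then gives the limits at both ends. Slower speeds are excluded by one test function. No Harnack inequality, persistence lemma, truncated problem or Laplace transform is needed. We also determine exactly when the pointwise bounds in the original statement hold.
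\end{abstract}

\maketitle

\section{Introduction}

Much of mathematical epidemiology descends from the SIR model of Kermack and McKendrick \cite{KM}. Traveling waves of its diffusive versions describe how an infection invades new territory; see Hosono and Ilyas \cite{HI} for a continuous habitat, and Fu, Guo and Wu \cite{FGW} for a chain of patches. When susceptible individuals are recruited at a constant rate, the model on a chain of patches reads
\begin{equation}\label{Model}
\left\{
\begin{aligned}
S_n'&=d_1(S_{n+1}+S_{n-1}-2S_n)+\Lambda-\beta S_nf(I_n)-\mu_1S_n,\\
I_n'&=d_2(I_{n+1}+I_{n-1}-2I_n)+\beta S_nf(I_n)-\mu_2I_n,
\end{aligned}
\right.\qquad n\in\mathbb Z.
\end{equation}
Here $S_n(t)$ and $I_n(t)$ are the susceptible and infected densities. The positive constants $d_i,\Lambda,\beta,\mu_i$ are the rates of migration, recruitment, transmission and removal. We work under the following hypothesis, which is implied by (A1)--(A2) of \cite{ZWL}.

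\begin{assumption}\label{A}
The function $f$ is continuous and strictly increasing on $[0,\infty)$, with $f(0)=0$. The quotient $f(x)/x$ is nonincreasing and has a finite limit $f'(0)$ as $x\to0^+$.
\end{assumption}

Put
\[
S_0=\Lambda/\mu_1,\qquad r=\beta S_0f'(0),\qquad \Re_0=r/\mu_2 .
\]
Throughout the paper we assume $\Re_0>1$. The function
\begin{equation}\label{G}
G(x)=\beta\,\frac{\Lambda-\mu_2x}{\mu_1}\,\frac{f(x)}x
\end{equation}
decreases strictly from $r$ to $0$ on $(0,\Lambda/\mu_2]$. So, besides the disease-free equilibrium $E_0=(S_0,0)$, there is exactly one endemic equilibrium $E^*=(S^*,I^*)$. It satisfies $G(I^*)=\mu_2$ and
\begin{equation}\label{EStar}
\Lambda-\mu_1S^*=\beta S^*f(I^*)=\mu_2I^*.
\end{equation}

For $f(x)=x$, Chen, Guo and Hamel \cite{CGH} found the minimal speed $c^*$ of the waves issuing from $E_0$, and asked whether these waves converge to $E^*$. Zhang, Wang and Liu \cite{ZWL} answered this question, for general $f$, with a Lyapunov functional. Their proof needs a long preparation, modeled on \cite{CGH}. The profile is obtained as a limit of solutions of truncated problems. Its boundedness is deduced from a Harnack inequality, two lemmas on large values of $I$, and a theorem of Chen and Guo \cite{CG} on the limits of $I'/I$. A rescaling argument then shows that $I$ increases wherever it is small, and this is used to bound the functional from below. The critical speed is referred to \cite{CGH}, and slower speeds are excluded by the Laplace transform. Recent work on related models still rests on truncation and Harnack inequalities; see \cite{ZSR} for the planar lattice and \cite{CW} for nonlocal dispersal.

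Our aim is to remove this preparation. We use three observations.
\begin{enumerate}
\item[(i)] The discrete Laplacian is a bounded operator. Hence $S+I$ solves a linear equation with bounded right-hand side, even if $d_1\ne d_2$. This gives an explicit bound that does not depend on $c$ or $f$.
\item[(ii)] The nonlocal term of the Lyapunov functional can be chosen so that the functional is visibly bounded below. It follows that every nontrivial bounded profile connects $E_0$ to $E^*$. The critical wave is then obtained by compactness alone.
\item[(iii)] One compactly supported test function excludes all speeds $c<c^*$, of either sign.
\end{enumerate}

Several ingredients are borrowed. The upper and lower solutions are those of \cite{FGW,CGH,ZWL}, and fixed point arguments on the whole line go back at least to Ma \cite{Ma}. The local part of the functional and the estimate of the reaction terms come from \cite{Ko,ZWL}; see \cite{DM} for an earlier Lyapunov argument for epidemic waves. That convergence of $S$ forces convergence of $I$ was noticed in \cite{CGH}. Adding the equations is an old device, which to our recollection is used for Cauchy problems on lattices in \cite{DJ}. The test function is a variant of the compactly supported subsolutions of \cite{AW,Di}.

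One part of the original statement needs a correction. Theorems 3.1 and 3.7 of \cite{ZWL} (we use the numbering of the arXiv version) also assert pointwise bounds $S^-\le S\le S^+$ and $I^-\le I\le I^+$, with the functions recalled in \eqref{UL} below. We prove that the bounds on $S$ always hold. We prove that a wave obeying the bounds on $I$ exists if and only if $c>c^*$ and
\begin{equation}\label{H}\tag{H}
f'(0)x-f(x)\le C_0x^{1+\theta}\quad\text{on }[0,1],\quad\text{for some }C_0>0,\ \theta\in(0,1].
\end{equation}
All six incidence rates listed in the introduction of \cite{ZWL} satisfy \eqref{H}, but (A1)--(A2) do not imply it. Existence, the two limits and nonexistence are proved here without \eqref{H}.

Section 2 contains a maximum principle and the fixed point argument. Existence is proved in Section 3 and nonexistence in Section 4. Section 5 gives an application and completes the discussion of the pointwise bounds.

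\section{Preliminaries}

For a speed $c\in\R$ and $i=1,2$, write
\[
J[u](\xi)=u(\xi+1)+u(\xi-1)-2u(\xi),\qquad \LL_iu=cu'-d_iJ[u]+\mu_iu .
\]
The substitution $(S_n,I_n)(t)=(S,I)(n+ct)$ turns \eqref{Model} into
\begin{equation}\label{W}
\LL_1S=\Lambda-\beta Sf(I),\qquad \LL_2I=\beta Sf(I)\qquad\text{in }\R.
\end{equation}
A \emph{solution} will mean a pair of nonnegative $C^1$ functions satisfying \eqref{W}. A \emph{traveling wave solution} is a solution with
\begin{equation}\label{BC}
(S,I)(-\infty)=E_0,\qquad (S,I)(+\infty)=E^*.
\end{equation}

We have $\LL_ie^{\lambda\xi}=p_i(\lambda)e^{\lambda\xi}$, where $p_i(\lambda)=c\lambda+\mu_i-d_i(e^\lambda+e^{-\lambda}-2)$. The characteristic function and the critical speed are
\begin{equation}\label{cstar}
\Delta(\lambda,c)=r-p_2(\lambda),\qquad
c^*=\min_{\lambda>0}\frac{d_2(e^\lambda+e^{-\lambda}-2)+r-\mu_2}{\lambda}>0.
\end{equation}
The function $\Delta(\cdot,c)$ is strictly convex and positive at $0$. If $c<c^*$, it is positive on $(0,\infty)$. If $c\ge c^*$, it has a smallest positive zero $\lambda_1$. This zero is double for $c=c^*$, while for $c>c^*$ the function is negative immediately to the right of $\lambda_1$.

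\begin{lem}\label{MP}
Let $d,\mu>0$ and $p(\lambda)=c\lambda+\mu-d(e^\lambda+e^{-\lambda}-2)$. Suppose that $u\in C^1(\R)$ satisfies
\[
cu'-dJ[u]+\mu u\le0\quad\text{and}\quad u\le C(1+e^{\lambda\xi})\quad\text{in }\R,
\]
for some $C$ and some $\lambda\ge0$ with $p(\lambda)>0$. Then $u\le0$. In particular, the growth condition holds with $\lambda=0$ if $u$ is bounded above.
\end{lem}

\begin{proof}
Choose $\lambda_-<0$ and $\lambda_+>\lambda$ with $p(\lambda_\pm)>0$. For $\delta>0$, the function $v=u-\delta(e^{\lambda_-\xi}+e^{\lambda_+\xi})$ tends to $-\infty$ at both ends. At a maximum point, $v'=0$ and $J[v]\le0$, so $\mu v\le cv'-dJ[v]+\mu v<0$. Thus $v<0$ in $\R$. Let $\delta\to0$.
\end{proof}

\begin{lem}\label{Pos}
Let $(S,I)$ be a solution with $I\not\equiv0$. Then $I$ does not vanish identically on any half-line $(-\infty,a]$. If $c>0$ and $\nu=(2d_2+\mu_2)/c$, then $e^{\nu\xi}I(\xi)$ is nondecreasing and positive.
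\end{lem}

\begin{proof}
If $I=0$ on $(-\infty,a]$, the second equation gives $I(\xi+1)=0$ for $\xi<a$, and $I\equiv0$ by induction. The same equation gives $cI'+(2d_2+\mu_2)I\ge0$, which is the monotonicity. Positivity follows from these two facts.
\end{proof}

In the rest of this section, $c>c^*$ and \eqref{H} holds.

\subsection{Upper and lower solutions}
Take $\varepsilon\in(0,\theta\lambda_1)$ so small that $p_1(\varepsilon)>0$ and $\Delta(\lambda_1+\varepsilon,c)<0$. Then take $M_1,M_2\ge1$ with
\[
S_0M_1p_1(\varepsilon)\ge r,\qquad M_2|\Delta(\lambda_1+\varepsilon,c)|\ge B:=\beta S_0C_0+rM_1 .
\]
Set $\underline S=S_0(1-M_1e^{\varepsilon\xi})$, $\underline I=e^{\lambda_1\xi}(1-M_2e^{\varepsilon\xi})$ and
\begin{equation}\label{UL}
S^+=S_0,\qquad I^+=e^{\lambda_1\xi},\qquad S^-=\max\{\underline S,0\},\qquad I^-=\max\{\underline I,0\}.
\end{equation}
In \cite{ZWL}, $S^-$ and $I^-$ may have different small exponents. This makes no difference, since lowering $\varepsilon$ or raising $M_i$ only lowers these functions. Let
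\[
\Gamma=\{(\phi,\psi)\in C(\R,\R^2):\ S^-\le\phi\le S^+,\ I^-\le\psi\le I^+\}.
\]

\begin{lem}\label{Bar}
Every $(\phi,\psi)\in\Gamma$ satisfies
\begin{align*}
\LL_1S^++\beta f(\psi)S^+&\ge\Lambda,& \LL_2I^+&\ge\beta\phi f(\psi)&&\text{in }\R,\\
\LL_1\underline S+\beta f(\psi)\underline S&\le\Lambda,& \LL_2\underline I&\le\beta\phi f(\psi)&&\text{in }(-\infty,0].
\end{align*}
\end{lem}

\begin{proof}
The first line holds because $\LL_1S^+=\Lambda$, $\LL_2I^+=rI^+$ and $f(x)\le f'(0)x$. Let $\xi\le0$. Then $\LL_1\underline S\le\Lambda-re^{\varepsilon\xi}$ and $\beta f(\psi)\underline S\le re^{\lambda_1\xi}\le re^{\varepsilon\xi}$, which gives the third inequality. By \eqref{H},
\[
r\psi-\beta\phi f(\psi)=\beta S_0\bigl(f'(0)\psi-f(\psi)\bigr)+\beta(S_0-\phi)f(\psi)\le Be^{(\lambda_1+\varepsilon)\xi}.
\]
Therefore
\[
\LL_2\underline I=r\underline I+M_2\Delta(\lambda_1+\varepsilon,c)e^{(\lambda_1+\varepsilon)\xi}
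\le r\psi-Be^{(\lambda_1+\varepsilon)\xi}\le\beta\phi f(\psi).\qedhere
\]
\end{proof}

\subsection{Fixed point problem}
We use the Schauder--Tychonoff theorem in the following form \cite[Theorems 3.20 and 5.28]{Ru}: a continuous map of a nonempty closed convex subset of a Fr\'echet space into itself, with relatively compact image, has a fixed point.

\begin{lem}\label{Fix}
System \eqref{W} has a solution in $\Gamma$.
\end{lem}

\begin{proof}
Give $C(\R,\R^2)$ the topology of locally uniform convergence. The set $\Gamma$ is nonempty, closed and convex. For $(\phi,\psi)\in\Gamma$ put
\begin{align*}
a_1&=2d_1+\mu_1+\beta f(\psi),& h_1&=d_1\phi(\cdot+1)+d_1\phi(\cdot-1)+\Lambda,\\
a_2&=2d_2+\mu_2,& h_2&=d_2\psi(\cdot+1)+d_2\psi(\cdot-1)+\beta\phi f(\psi).
\end{align*}
Define $\mathcal A(\phi,\psi)=(u_1,u_2)$, where
\begin{equation}\label{Op}
u_i(\xi)=\frac1c\int_{-\infty}^\xi\exp\Bigl(-\frac1c\int_s^\xi a_i\Bigr)h_i(s)\dd s\ge0
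\end{equation}
is the only solution of $cu_i'+a_iu_i=h_i$ that is bounded near $-\infty$. A fixed point of $\mathcal A$ solves \eqref{W}.

Let $(v_1,v_2)$ be $(S^+,I^+)$ or $(\underline S,\underline I)$. Then $v_i$ is given by the integral in \eqref{Op} with $cv_i'+a_iv_i$ in place of $h_i$. By Lemma \ref{Bar} and the definition of $\Gamma$, we have $cv_i'+a_iv_i\ge h_i$ in $\R$ for the first pair, and $cv_i'+a_iv_i\le h_i$ in $(-\infty,0]$ for the second. So $(u_1,u_2)$ lies below the first pair in $\R$ and above the second in $(-\infty,0]$. As $u_i\ge0$ and $\underline S,\underline I\le0$ in $[0,\infty)$, this shows that $\mathcal A(\Gamma)\subset\Gamma$.

On each compact interval, $u_i$ and $u_i'=(h_i-a_iu_i)/c$ are bounded uniformly over $\Gamma$. Hence $\mathcal A(\Gamma)$ is relatively compact by the Arzel\`a--Ascoli theorem. If a sequence converges in $\Gamma$, its images converge pointwise to the image of the limit by dominated convergence, and locally uniformly by equicontinuity. So $\mathcal A$ is continuous and has a fixed point.
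\end{proof}

\section{Existence of traveling wave solutions}

The main result is the following.

\begin{thm}\label{Main}
For every $c\ge c^*$, system \eqref{Model} has a traveling wave solution, that is, a solution of \eqref{W} and \eqref{BC}, with $S>0$, $I>0$ and
\begin{equation}\label{K}
S+I\le K:=\frac{\Lambda+(2|d_1-d_2|+\mu_2)S_0}{\mu_2}.
\end{equation}
If $c>c^*$ and \eqref{H} holds, it can be chosen so that $S^-\le S\le S^+$ and $I^-\le I\le I^+$ in $\R$.
\end{thm}

The proof takes four steps.

\medskip
\textbf{Step 1.} The solution given by Lemma \ref{Fix} satisfies \eqref{K}.

Since $0\le S\le S_0$, we have $|J[S]|\le2S_0$. Adding the equations in \eqref{W} gives
\[
\LL_2(S+I)=\Lambda+(d_1-d_2)J[S]+(\mu_2-\mu_1)S\le\mu_2K .
\]
Also $S+I\le S_0+e^{\lambda_1\xi}$ and $p_2(\lambda_1)=r>0$. Lemma \ref{MP}, applied to $S+I-K$, yields \eqref{K}.

\medskip
\textbf{Step 2.} A Lyapunov functional that is bounded below.

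In Steps 2 and 3, $c>0$ is arbitrary, \eqref{H} is not assumed, and $(S,I)$ is any bounded solution with $I\not\equiv0$. By Lemma \ref{Pos}, $I>0$. With $\mu=\mu_1+\beta\sup f(I)$ we have $cS'-d_1J[S]+\mu S\ge\Lambda$, so Lemma \ref{MP} gives
\begin{equation}\label{Slow}
S\ge\Lambda/\mu>0 .
\end{equation}

For a positive continuous function $u$, define
\[
F[u](\xi)=\int_{\xi-1}^{\xi}\Bigl(1-\frac1{u(s)}\Bigr)\bigl(u(s+1)-u(s)\bigr)\dd s .
\]
The integrand equals $1+u(s+1)-u(s)-u(s+1)/u(s)$. Its only singular term is negative, so
\begin{equation}\label{F1}
F[u]\le1+\sup u .
\end{equation}
Differentiation gives
\begin{equation}\label{F2}
F[u]'(\xi)-\Bigl(1-\frac1{u(\xi)}\Bigr)J[u](\xi)=\frac{(u(\xi)-u(\xi-1))^2}{u(\xi)\,u(\xi-1)}\ge0 .
\end{equation}
Let $g(x)=x-1-\ln x\ge0$, $X=S/S^*$ and $Y=I/I^*$, and set
\[
V=S^*\bigl(c\,g(X)-d_1F[X]\bigr)+I^*\bigl(c\,g(Y)-d_2F[Y]\bigr).
\]
The functional of \cite{ZWL} has $\int_\xi^{\xi+1}g(u)-\int_{\xi-1}^{\xi}g(u)$ in place of $F[u]$. That expression admits no bound like \eqref{F1}.

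\begin{lem}\label{Lyap}
The function $V$ is bounded below, and $V'\le-\mu_1(S-S^*)^2/S$ in $\R$.
\end{lem}

\begin{proof}
The lower bound is immediate from \eqref{F1}. Put $Z=f(I)/f(I^*)$ and $m=\mu_2I^*$. By \eqref{F2}, \eqref{W} and \eqref{EStar},
\begin{align*}
V'&\le\Bigl(1-\frac1X\Bigr)(cS'-d_1J[S])+\Bigl(1-\frac1Y\Bigr)(cI'-d_2J[I])\\
&=\Bigl(1-\frac1X\Bigr)\bigl(\mu_1S^*(1-X)+m(1-XZ)\bigr)+m\Bigl(1-\frac1Y\Bigr)(XZ-Y)\\
&=-\mu_1\frac{(S-S^*)^2}{S}+m\Bigl(3-\frac1X-\frac{XZ}Y-\frac YZ\Bigr)+m\,\frac{(Z-1)(Z-Y)}Z .
\end{align*}
The middle term is nonpositive by the arithmetic--geometric mean inequality. The last term is nonpositive because Assumption \ref{A} places $Z$ between $1$ and $Y$.
\end{proof}

\textbf{Step 3.} The limits at both ends.

\begin{lem}\label{Lim}
Let $c>0$. Every bounded solution with $I\not\equiv0$, other than the constant $E^*$, satisfies \eqref{BC}.
\end{lem}

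\begin{proof}
We first claim that $(S,I)\to E^*$ at each end of $\R$ at which $V$ has a finite limit. Recall Barbalat's lemma: if $u$ has a finite limit at one end and $u'$ is uniformly continuous, then $u'\to0$ at that end. (Indeed, $u'$ is a uniform limit of difference quotients, each of which tends to $0$.) By \eqref{W}, $S'$ and $I'$ are bounded, and hence $S'$ is uniformly continuous. By Lemma \ref{Lyap}, $(S-S^*)^2$ is integrable near the end in question. Barbalat's lemma, applied to $\int_0^\xi(S-S^*)^2$ and then to $S$, gives $S\to S^*$ and $S'\to0$. The first equation of \eqref{W} now gives $f(I)\to f(I^*)$. Since $f$ is strictly increasing, $I\to I^*$, as claimed.

As $V$ is nonincreasing and bounded below, the claim gives $(S,I)(+\infty)=E^*$, and so $V(+\infty)=0$. If $V(-\infty)$ were finite, it would be $0$ for the same reason. Then $V\equiv0$, so $S\equiv S^*$ by Lemma \ref{Lyap} and $I\equiv I^*$ by the first equation. This case is excluded, so $V(-\infty)=+\infty$.

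Let $\delta>0$. If $I(\xi-1)\ge\delta$, then $I\ge\delta e^{-\nu}$ on $[\xi-1,\xi]$ by Lemma \ref{Pos}. Together with \eqref{Slow} and the boundedness of $(S,I)$, this bounds $V(\xi)$ from above by a constant independent of $\xi$. Hence $I(\xi-1)<\delta$ for all sufficiently negative $\xi$. That is, $I(-\infty)=0$.

Finally, fix $\varepsilon>0$ with $p_1(\varepsilon)>0$. The function $\beta Sf(I)$ is bounded and tends to $0$ at $-\infty$. So for each $\delta>0$ there is $M>0$ with
\begin{equation}\label{Sbar}
0\le\LL_1(S_0-S)=\beta Sf(I)\le\LL_1(\delta+Me^{\varepsilon\xi})\quad\text{in }\R.
\end{equation}
Lemma \ref{MP} gives $0\le S_0-S\le\delta+Me^{\varepsilon\xi}$. Therefore $S(-\infty)=S_0$.
\end{proof}

The solution of Lemma \ref{Fix} is bounded by Step 1. It has $I\ge I^-\not\equiv0$ and $I(-\infty)=0$, so Lemma \ref{Lim} applies. This proves Theorem \ref{Main} when $c>c^*$ and \eqref{H} holds.

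\medskip
\textbf{Step 4.} The critical speed and general incidence.

Let $c\ge c^*$, and let $f$ satisfy only Assumption \ref{A}. For large $k$ put
\[
f_k(x)=\min\bigl\{f(x),\,(1-1/k)f'(0)x\bigr\}.
\]
This function satisfies Assumption \ref{A}. It is linear near $0$, so it also satisfies \eqref{H}. Replacing $f$ by $f_k$ lowers $r$ to $(1-1/k)r>\mu_2$, so by \eqref{cstar} the new critical speed is strictly less than $c$. The case already proved gives a wave $(S_k,I_k)$ of speed $c$ for $f_k$, with $S_k+I_k\le K$. Its component $I_k$ runs from $0$ to the endemic value $I_k^*$ of $f_k$.

Since $0\le f(x)-f_k(x)\le f'(0)x/k$, the inequality $G(I^*/2)>\mu_2$ remains true for large $k$ when $f$ is replaced by $f_k$ in \eqref{G}. Thus $I_k^*>I^*/2$, and after a translation $I_k(0)=I^*/2$. The equations bound $S_k'$ and $I_k'$ uniformly, so a subsequence converges locally uniformly. By the equations again, the derivatives converge locally uniformly too. The limit is a solution of \eqref{W} that satisfies \eqref{K} and $I(0)=I^*/2$. It is positive by Step 2 and satisfies \eqref{BC} by Lemma \ref{Lim}. Theorem \ref{Main} is proved. \qed

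\section{Nonexistence of traveling wave solutions}

We begin with the test function.

\begin{lem}\label{Test}
For each $\sigma\in(0,c^*)$ there are $\delta,R>0$ and $\eta\in C^1(\R)$, positive in $(-R,R)$ and zero elsewhere, such that
\begin{equation}\label{eta}
\sigma\eta'+d_2J[\eta]+(r-\mu_2-2\delta)\eta\ge0\quad\text{in }\R .
\end{equation}
\end{lem}

\begin{proof}
Define $\lambda>0$ by $d_2(e^\lambda-e^{-\lambda})=\sigma$, and put $\delta=\Delta(\lambda,\sigma)/3>0$. For $R\ge8$ let
\[
\eta=e^{-\lambda\xi}\chi,\qquad \chi(\xi)=\bigl(\max\{1-\xi^2/R^2,0\}\bigr)^2 .
\]
After multiplication by $e^{\lambda\xi}$, the left-hand side of \eqref{eta} becomes
\begin{equation}\label{Taylor}
d_2e^{-\lambda}T_++d_2e^{\lambda}T_-+\delta\chi,
\end{equation}
where
\[
T_\pm(\xi)=\chi(\xi\pm1)-\chi(\xi)\mp\chi'(\xi)=\int_0^1(1-s)\chi''(\xi\pm s)\dd s .
\]
Here $\chi'$ is Lipschitz, $\chi''\ge-4/R^2$, and $\chi''\ge0$ for $|\xi|\ge R/\sqrt3$. Note that $R/\sqrt2\ge R/\sqrt3+1$. So if $|\xi|\ge R/\sqrt2$, every term of \eqref{Taylor} is nonnegative. If $|\xi|\le R/\sqrt2$, then $\chi\ge1/4$ and $T_\pm\ge-2/R^2$, so \eqref{Taylor} is positive once $R$ is large.
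\end{proof}

\begin{thm}\label{Non}
If $c<c^*$, then \eqref{W} has no solution with $I\not\equiv0$ and $(S,I)(-\infty)=E_0$. In particular, \eqref{Model} has no traveling wave solution of speed $c$.
\end{thm}

\begin{proof}
Let $(S,I)$ be such a solution, for the moment with any speed $c\in\R$. Take $\sigma\in(0,c^*)$, let $\delta$ and $\eta$ be as in Lemma \ref{Test}, and put
\[
Q(\tau)=\int_\R I(\xi+\tau)\eta(\xi)\dd\xi\ge0,\qquad\text{so that}\qquad
Q'(\tau)=-\int_\R I(\xi+\tau)\eta'(\xi)\dd\xi .
\]
Near $-\infty$ we have $\beta Sf(I)\ge(r-\delta)I$. We integrate the second equation of \eqref{W} against a translate of $\eta$, and use the symmetry of $J$ and \eqref{eta}. For some $\tau_0$ and all $\tau\le\tau_0$, this gives
\begin{equation}\label{Q}
cQ'(\tau)\ge\int_\R I(\xi+\tau)\bigl(d_2J[\eta]+(r-\mu_2-\delta)\eta\bigr)(\xi)\dd\xi\ge\sigma Q'(\tau)+\delta Q(\tau).
\end{equation}
If $c<c^*$, we may choose $\sigma>c$. Then $Q'\le0$ on $(-\infty,\tau_0]$. Since $Q\ge0$ and $Q(-\infty)=0$, the function $Q$ vanishes on this half-line, and so does $I$. This contradicts Lemma \ref{Pos}.
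\end{proof}

\section{Application and discussion}

The two models treated as applications in \cite{ZWL} can be covered together.

\begin{ex}
Let $f(x)=x/(1+\alpha x)$. This is the saturated incidence for $\alpha>0$, and mass action for $\alpha=0$. Assumption \ref{A} holds, and so does \eqref{H}, with $\theta=1$.
\end{ex}

Theorems \ref{Main} and \ref{Non} and Lemma \ref{Lim} give the following result. For $\alpha=0$ it recovers the answer of \cite{ZWL} to the question of \cite{CGH}.

\begin{cor}
Let $f$ be as in the example and $\beta S_0>\mu_2$. A traveling wave solution exists if and only if $c\ge c^*$. For $c>0$, every nonconstant bounded positive solution of \eqref{W} is such a wave.
\end{cor}

It remains to settle the pointwise bounds in the cases not covered by Theorem \ref{Main}. Nothing above depends on the next result.

\begin{prop}\label{Sharp}
Let $(S,I)$ be a traveling wave solution of speed $c\ge c^*$.
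\begin{enumerate}
\item[(a)] There are $\varepsilon,M_1>0$ such that $S^-\le S\le S^+$ in $\R$.
\item[(b)] If $I^-\le I\le I^+$ in $\R$ for some $\varepsilon,M_2>0$, then $c>c^*$ and \eqref{H} holds.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Now $c>\sigma$, so \eqref{Q} gives $Q(\tau)=O(e^{\kappa\tau})$ as $\tau\to-\infty$, where $\kappa=\delta/(c-\sigma)$. By Lemma \ref{Pos}, $Q(\tau)\ge e^{-2\nu R}I(\tau-R)\int\eta$. Hence $I(\xi)=O(e^{\kappa\xi})$. For $\varepsilon\in(0,\kappa]$ with $p_1(\varepsilon)>0$, we may therefore drop the constant $\delta$ in \eqref{Sbar}. Lemma \ref{MP} gives $0\le S_0-S\le Me^{\varepsilon\xi}$.

(b) Put $w=e^{-\lambda_1\xi}I$. Then $w=1+O(e^{\varepsilon\xi})$ at $-\infty$, and $w(+\infty)=0$. The function $\omega(x)=f'(0)-f(x)/x$ is nonnegative and nondecreasing. Let
\[
P(\xi)=d_2e^{\lambda_1}\int_\xi^{\xi+1}w-d_2e^{-\lambda_1}\int_{\xi-1}^{\xi}w-cw(\xi).
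\]
The second equation of \eqref{W}, together with $\Delta(\lambda_1,c)=0$ and $S\le S_0$, gives
\[
P'=\bigl(r-\beta Sf(I)/I\bigr)w\ge\beta S_0\,\omega(I)\,w\ge0 .
\]
The bracket tends to $r-\mu_2>0$ at $+\infty$, so $P$ is not constant. Hence
\[
\partial_\lambda\Delta(\lambda_1,c)=P(-\infty)<P(+\infty)=0 .
\]
Thus $\lambda_1$ is a simple zero, and $c>c^*$. For $\xi$ near $-\infty$ we have $w\ge1/2$ on $[\xi,\xi+1]$, and therefore
\[
\tfrac12\beta S_0\,\omega\bigl(\tfrac12e^{\lambda_1\xi}\bigr)\le P(\xi+1)-P(\xi)=O(e^{\varepsilon\xi}).
\]
So $\omega(x)=O(x^{\varepsilon/\lambda_1})$ as $x\to0^+$, which is \eqref{H}.
\end{proof}

\begin{ex}
The function
\[
f(x)=\int_0^x\Bigl(2-\frac1{\ln(e+1/s)}\Bigr)\dd s
\]
is concave and $C^1$, with $1<f'\le2=f'(0)$. So it satisfies (A1)--(A2) of \cite{ZWL}. But $\omega(x)\ge1/(2\ln(e+2/x))$, and \eqref{H} fails. For this incidence, waves exist at every speed $c\ge c^*$, and none of them obeys $I^-\le I\le I^+$.
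\end{ex}

To summarize, we have proved Theorems 3.1, 3.7 and 4.2 of \cite{ZWL} in full, apart from the bounds on $I$ in exactly those cases where they are false.

We close with a remark on non-monotone incidence, a question raised in \cite{ZWL}. Section 2 and Step 1 use only the continuity of $f$, the inequalities $0\le f(x)\le f'(0)x$, and \eqref{H}. For such $f$ and $c>c^*$ they still give a nontrivial bounded solution issuing from $E_0$. Monotonicity of $f$ enters in Lemmas \ref{Lyap} and \ref{Lim}, and we do not determine the behavior at $+\infty$ without it.

\end{document}
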